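\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ovl}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}

\begin{document}

\title[Effective Multiplicity One in Degree Two]
{Effective Multiplicity One for Euler Products of Degree Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we bound the number of coefficients that determine an Euler
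product satisfying a single functional equation of degree two. Neither
automorphy nor any property of twists is assumed. For conductor $N$, a count of
equations and unknowns made by Booker, Lee and Zubrilina predicts that the
coefficients up to $X$ suffice once $\log X$ has size $\sqrt N$. We prove this
prediction (Theorem \ref{thm:main}), with $X$ a constant multiple of
$N^{7/4}(e^{\sqrt N}+\tau+A)$, where $\tau$ is the size of the gamma factor and
$A$ is the size of the Euler factors at the primes $p\le e^{(\sqrt N+1)/2}$. The
gamma factor and the shape of the Euler factors are arbitrary. We also show
(Theorem \ref{thm:stable}) that the later coefficients depend on the initial ones
in a Lipschitz manner. The proofs combine a weighted Plancherel formula for the
Mellin transform with an explicit inequality of Ingham type for Fourier series
supported on sieved integers. As applications, we obtain an effective multiplicity
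one theorem for the Selberg class in degree two and a finite criterion for
modularity in the twistless converse problem. The twistless converse conjecture
itself is not proved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-I}

Let $N$ be a positive integer and $k$ a positive even integer. By the valence
formula, a modular form of weight $k$ on $\Gamma_0(N)$ is determined by its first
$\frac{k}{12}[\mathrm{SL}_2(\BZ):\Gamma_0(N)]+1$ Fourier coefficients; see
\cite{St87}. The argument needs a quotient of the upper half-plane of finite
area. The effective multiplicity one theorems for automorphic representations, due
to C.~Moreno (\cite{Mo85}) and F.~Brumley (\cite{Br06}), use automorphy in another
way, through the Rankin--Selberg convolution.

In 1936, E.~Hecke (\cite{H36}) showed that for $N\le4$ the functional equation of
an $L$-function already implies modularity. For $N\geq5$ its solutions form a space
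of infinite dimension. In 1967, A.~Weil (\cite{W67}) recovered modularity at every
level from the functional equations of the twists by Dirichlet characters.

In 1995, J.~B.~Conrey and D.~Farmer (\cite{CF95}) proposed to use the Euler product
in place of the twists, and did so for several small levels. Following
\cite{BLZ26}, denote by $\CE(N,k)$ the set of sequences $(f_n)$ of polynomial
growth such that
\[
L_f(s)=\sum_{n\ge1}f_nn^{-s}=\prod_p\bigl(1-f_pp^{-s}+\chi_0(p)p^{-2s}\bigr)^{-1},
\]
where $\chi_0$ is the trivial character modulo $N$, $f_p^2=1/p$ if $p\,\|\,N$ and
$f_p=0$ if $p^2\mid N$, and such that
$(\sqrt N/2\pi)^s\,\Gamma(s+\frac{k-1}2)L_f(s)$ is entire of finite order and is
multiplied by a sign $\epsilon_f$ under $s\mapsto1-s$. On the basis of numerical
experiments, D.~Farmer, S.~Koutsoliotas and S.~Lemurell (\cite{FKL08}) made the
following conjecture.

\begin{cnj}[Twistless Converse Theorem]\label{cnj}
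For every $(f_n)\in\CE(N,k)$, the series $\sum_nf_nn^{(k-1)/2}e^{2\pi inz}$ is a
modular form of weight $k$ on $\Gamma_0(N)$.
\end{cnj}

The conjecture is known for most levels $N\le36$; see \cite{CF95}, \cite{BBB18},
\cite{Z26} and \cite{BLZ26}. In their 2026 paper (\cite{BLZ26}), A.~Booker, M.~Lee
and N.~Zubrilina prove for all $N$ that $\CE(N,k)$ has only finitely many members
of a given rate of growth. Along the way they show that the solutions with given
Hecke eigenvalues are determined by finitely many coefficients. Their guiding
heuristic predicts how many are needed. The functional equation imposes about
$X/\sqrt N$ conditions on the coefficients up to $X$, and the Euler product leaves
about $X/\log X$ unknowns, so the system should become overdetermined when
$\log X$ has size $\sqrt N$. Their proof does not reach this range. It rests on a
spanning theorem for Ramanujan sums whose modulus is necessarily at least
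$\exp\exp(N^{1/2-o(1)})$, and for which they obtain no useful upper bound.

In this paper, we prove the prediction, for all functional equations of degree two.
A \emph{gamma factor of degree two} is a function
\[
\gamma(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j),\qquad
Q>0,\quad\lambda_j>0,\quad\sum_j\lambda_j=1,\quad\mu_j\in\BC.
\]
Write $\ovl\gamma(s)=\ovl{\gamma(\ovl s)}$, and put
\begin{equation}\label{eq:inv}
q=4\pi^2Q^2\prod_j\lambda_j^{2\lambda_j},\qquad N=\max\{q,4\},\qquad
\tau=\max_j\frac{1+|\mu_j|}{\lambda_j}.
\end{equation}
The number $q$ is the conductor, and need not be an integer. For the gamma factor
of $\CE(N,k)$ the conductor is the level and $\tau=(k+1)/2$. For a sequence
$a=(a_n)_{n\geq1}$ we write $L(s,a)=\sum_na_nn^{-s}$.

\begin{dfn}\label{dfn:W}
For $|\omega|=1$, let $\CW(\gamma,\omega)$ be the vector space of pairs $(h,h^*)$
of sequences of polynomial growth such that $L(s,h)$ and $L(s,h^*)$ extend to
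entire functions of finite order and
\begin{equation}\label{eq:FE}
\gamma(s)L(s,h)=\omega\,\ovl\gamma(1-s)L(1-s,h^*).
\end{equation}
A \emph{$P$-power} is a number $p^j$ with $p\le P$ prime and $j\ge1$. A sequence
$a$ is \emph{$P$-multiplicative} if $a_1=1$ and $a_{uv}=a_ua_v$ whenever $u$ is a
$P$-power and $(u,v)=1$.
\end{dfn}

In the next two theorems $c$ is an effective absolute constant, $A\ge0$, and
\begin{equation}\label{eq:PX}
P=e^{(\sqrt N+1)/2},\qquad X=c\,N^{7/4}\bigl(e^{\sqrt N}+\tau+A\bigr).
\end{equation}
The sequences $a,b,a',b'$ are $P$-multiplicative, and we assume that
$(a-a',b-b')\in\CW(\gamma,\omega)$. The latter holds, for instance, when $(a,b)$
and $(a',b')$ both belong to $\CW(\gamma,\omega)$.

\begin{thm}[Effective Multiplicity One]\label{thm:main}
Suppose that $a_u=a'_u$, $b_u=b'_u$ and $|a_u|,|b_u|\le u^A$ for all $P$-powers
$u$. If $a_n=a'_n$ and $b_n=b'_n$ for all $n\le X$, then $a=a'$ and $b=b'$.
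\end{thm}

Thus $\log X=\sqrt N+O(\log N)$ for fixed $\tau$ and $A$. The bound does not
depend on the rate of growth of the coefficients at the primes beyond $P$, and no
multiplicativity is required at those primes.

\begin{thm}[Stability]\label{thm:stable}
Suppose that all four sequences are bounded by $n^A$. There is a number
$B\le cN(e^{\sqrt N}+\tau+A)$, depending only on $N$, $\tau$ and $A$, such that for
every $n\ge1$,
\[
\max\{|a_n-a'_n|,|b_n-b'_n|\}\le n^B\max_{m\le X}\max\{|a_m-a'_m|,|b_m-b'_m|\}.
\]
\end{thm}

Both theorems also hold with
\begin{equation}\label{eq:PX2}
P=e^{3\sqrt N/4},\qquad X=c\,\sqrt N\bigl(e^{3\sqrt N/2}+\tau+A\bigr),
\end{equation}
and $B\le c(e^{3\sqrt N/2}+\tau+A)$. For $\CE(N,k)$ with $k\geq e^{3\sqrt N/2}+A$,
this gives $X\ll k\sqrt N$, the square root of the analytic conductor.

It should be stressed that these are uniqueness theorems. They do not prove
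Conjecture \ref{cnj}, and we do not claim that the exponential dependence on $N$ is
optimal; for modular forms it is not. We also do not bound the modulus in the
spanning theorem of \cite{BLZ26}, which our argument avoids.

The outline of the proof comes from \cite{BLZ26}. The functional equation controls
a Fourier series on an arc of length $2/\sqrt N$, and a series whose spectrum has
density below $2/\sqrt N$ is determined by its values on that arc. In \cite{BLZ26}
the second step is a Vandermonde argument modulo the product of the sieving primes,
which is doubly exponential in $\sqrt N$. We use only the density of the sieved
integers in intervals of length about $P^2$. The density condition is of the kind
that appears in the work of A.~Kulikov, F.~Nazarov and M.~Sodin (\cite{KNS25}) on
Fourier uniqueness pairs.

In Section \ref{sec-FE}, we turn the functional equation into an inequality. For a
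general gamma factor there is no transformation law in the upper half-plane. We
show instead, by means of the Mellin transform, that an auxiliary theta function
has exponentially little of its weighted $L^2$-mass in a half-disc of radius
slightly less than $1/\sqrt N$ (Proposition \ref{prp:mass}).

In Section \ref{sec-FS}, we prove an inequality of Ingham type with an explicit
constant (Lemma \ref{lem:ingham}) and apply it to the sieved integers
(Proposition \ref{prp:sparse}).

In Section \ref{sec-ER}, the two estimates are combined to give a linear statement
(Theorem \ref{thm:linear}), which is the main technical result of the paper. In
Section \ref{sec-App}, we deduce Theorems \ref{thm:main} and \ref{thm:stable} from
it, and give the applications to $\CE(N,k)$ (Corollary \ref{cor:E}) and to the
Selberg class (Corollary \ref{cor:S}).

Throughout, $e(x)=e^{2\pi ix}$, $\BH$ is the upper half-plane, $z=x+iy$, and
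$\ud\mu=y^{-2}\ud x\ud y$.

\section{Functional Equations of Degree Two and Reformulation}\label{sec-FE}

\subsection{Gamma factors}\label{ssec-GF}

Let $\gamma$ be a gamma factor of degree two. Note that $\ovl\gamma$ has the same
invariants \eqref{eq:inv}, and that $r\le1/\min_j\lambda_j\le\tau$. If
$(h,h^*)\in\CW(\gamma,\omega)$, then $(h^*,h)\in\CW(\ovl\gamma,\ovl\omega)$. Hence
every estimate below remains true when $h$ and $h^*$ are interchanged.

\begin{lem}\label{lem:gamma}
There is an absolute constant $C_0\ge1$ such that, for $s=\sigma+it$ with
$\sigma\ge3\tau$,
\[
\left|\frac{\ovl\gamma(s)}{\gamma(1-s)}\right|
\le C_0^{\tau}\left(\frac{\sqrt q}{2\pi}\,(|s|+\tau)\right)^{2\sigma-1}.
\]
\end{lem}

\begin{proof}
Fix $j$ and put $w=\lambda_js+\ovl{\mu_j}$ and $\ell=\lambda_j(2\sigma-1)$. The
complex conjugate of $\lambda_j(1-s)+\mu_j$ is $w-\ell$. Therefore the $j$-th gamma
quotient has absolute value $|\Gamma(w)/\Gamma(w-\ell)|$. Write $\ell=m+\theta$
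with $m\in\BZ_{\ge0}$ and $0\le\theta<1$. Then
\[
\frac{\Gamma(w)}{\Gamma(w-\ell)}
=\frac{\Gamma(w)}{\Gamma(w-\theta)}\prod_{\nu=1}^m(w-\theta-\nu).
\]
Since $\Re w\ge3$, Stirling's formula bounds the first factor by $C_0|w|^\theta$.
The number $w$ and each of the numbers $w-\theta-\nu$ has the form
$\lambda_j(\sigma'+it)+\ovl{\mu_j}$ with $1-\sigma\le\sigma'\le\sigma$, and so has
absolute value at most $\lambda_j(|s|+\tau)$. The $j$-th quotient is thus at most
$C_0(\lambda_j(|s|+\tau))^{\ell}$. Now multiply over $j$, and use
$\sum_j\lambda_j=1$, $r\le\tau$ and $Q\prod_j\lambda_j^{\lambda_j}=\sqrt q/2\pi$.
\end{proof}

Let $(h,h^*)\in\CW(\gamma,\omega)$. By \eqref{eq:FE},
\begin{equation}\label{eq:FE2}
L(1-s,h)=\omega\,\frac{\ovl\gamma(s)}{\gamma(1-s)}\,L(s,h^*).
\end{equation}
It follows from Lemma \ref{lem:gamma} and the Phragm\'en--Lindel\"of principle that
$L(s,h)$ and $L(s,h^*)$ have polynomial growth in every vertical strip.

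\subsection{Theta functions and Mellin transforms}\label{ssec-TM}

Fix $0<\delta\le1/20$ and an integer $B\ge6\tau+1$, and put
\begin{equation}\label{eq:kappa}
\kappa=B+\frac\tau\delta,\qquad\alpha=2\kappa+B+1,\qquad
\varrho=\sqrt{\frac{1-4\delta}N}.
\end{equation}
To a sequence $h$ of polynomial growth we attach the theta function
\[
\Theta_h(z)=\sum_{n\ge1}h_nn^\kappa e(nz),\qquad z\in\BH.
\]

We want to measure $\Theta_h$ against $y^\alpha\ud\mu$. Since the rate of growth of
$h$ is unknown, we insert a cutoff
\[
\vartheta(y)=\min\{1,y/\beta\}^E,
\]
where $\beta>0$ and $E$ is a positive integer. We take $E$ large enough to make the
integrals below finite. None of our constants will depend on $\beta$ or $E$. Define
\begin{equation}\label{eq:w}
w(n)=n^{2\kappa}\int_0^\infty e^{-4\pi ny}y^{\alpha-2}\vartheta(y)\ud y .
\end{equation}
By Parseval's identity,
\begin{equation}\label{eq:norm}
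\|h\|^2:=\sum_{n\ge1}|h_n|^2w(n)
=\int_0^\infty\!\!\int_0^1|\Theta_h(z)|^2y^\alpha\vartheta(y)\ud\mu .
\end{equation}
We have $w(n)\ll_{\alpha,\beta,E}n^{-B-E}$, so $\|h\|$ is finite for large $E$. The
substitution $y\mapsto y/u$ and the monotonicity of $\vartheta$ give
\begin{equation}\label{eq:wu}
w(un)\le u^{-B}w(n)\qquad(u\ge1).
\end{equation}
As $\beta$ decreases to $0$, the weight $w(n)$ increases to
$\Gamma(\alpha-1)(4\pi)^{1-\alpha}n^{-B}$.

For $\nu\in\{1,B-1\}$ we also consider
\[
M_\nu(h)=\int_\BH|\Theta_h(z)|^2\,y^\alpha|z|^{-2\nu}\,
\vartheta\!\left(\frac{\varrho y}{|z|}\right)\ud\mu .
\]
Here the cutoff depends only on $\arg z$, which makes $M_\nu(h)$ accessible to the
Mellin transform.

\begin{lem}[Plancherel Formula]\label{lem:mellin}
Let $(h,h^*)\in\CW(\gamma,\omega)$ and $\sigma=\frac{B+1}2-\nu$. Then
\[
M_\nu(h)=(2\pi)^{-2\sigma-2\kappa-1}\int_\BR
|\Gamma(\sigma+\kappa+it)L(\sigma+it,h)|^2\,V(t)\ud t,
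\]
where
\[
V(t)=\int_0^\pi(\sin\varphi)^{\alpha-2}\,\vartheta(\varrho\sin\varphi)\,
e^{t(2\varphi-\pi)}\ud\varphi
\]
is even and does not depend on $\nu$. If $E$ is large enough, then $M_\nu(h)$ is
finite for every $\beta>0$.
\end{lem}

\begin{proof}
For $0<\varphi<\pi$ and $\Re s$ large, termwise integration gives
\[
\int_0^\infty\Theta_h(Re^{i\varphi})R^{s+\kappa}\,\frac{\mathrm{d}R}R
=(2\pi)^{-s-\kappa}\,e^{i(s+\kappa)(\frac\pi2-\varphi)}\,\Gamma(s+\kappa)L(s,h).
\]
The right side is holomorphic for $\Re s>-\kappa$. It decays exponentially in
vertical strips, because $|\varphi-\frac\pi2|<\frac\pi2$. As $\sigma+\kappa>0$, the
line of integration in the Mellin inversion formula may be moved to
$\Re s=\sigma$. Plancherel's theorem then yields
\begin{multline*}
\int_0^\infty|\Theta_h(Re^{i\varphi})|^2R^{2\sigma+2\kappa}\,\frac{\mathrm{d}R}R\\
=(2\pi)^{-2\sigma-2\kappa-1}\int_\BR
|\Gamma(\sigma+\kappa+it)L(\sigma+it,h)|^2e^{t(2\varphi-\pi)}\ud t .
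\end{multline*}
In polar coordinates,
$y^\alpha|z|^{-2\nu}\ud\mu=R^{\alpha-2\nu-1}(\sin\varphi)^{\alpha-2}\ud R\ud\varphi$,
and $\alpha-2\nu=2\sigma+2\kappa$. Integrating over $\varphi$ gives the formula.
The substitution $\varphi\mapsto\pi-\varphi$ shows that $V$ is even.

Finally, $V(t)\ll_{\beta,E}e^{\pi|t|}(1+|t|)^{-E}$. The other factor in the
integrand is $O(e^{-\pi|t|}(1+|t|)^C)$, with $C$ independent of $\beta$ and $E$.
This proves the last assertion.
\end{proof}

\subsection{Mass near the origin}\label{ssec-MO}

Put
\begin{equation}\label{eq:eta}
\Delta=\{z\in\BH:|z|\le\varrho\},\qquad\eta=C_0^{2\tau}e^{-2\delta(B-2)}.
\end{equation}
The following proposition is all that we shall need from the functional equation.

\begin{prp}\label{prp:mass}
Let $(h,h^*)\in\CW(\gamma,\omega)$ and let $E$ be large enough. If $\eta\le1/2$,
then
\[
\int_\Delta\bigl(|\Theta_h|^2+|\Theta_{h^*}|^2\bigr)y^\alpha\vartheta(y)\ud\mu
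\le6\eta\bigl(\|h\|^2+\|h^*\|^2\bigr).
\]
\end{prp}

\begin{proof}
We first compare $M_{B-1}(h)$ with $M_1(h^*)$. Put $\sigma_1=\frac{B-1}2\geq3\tau$,
$\sigma_2=1-\sigma_1$ and $s=\sigma_1+it$, so that $\sigma_1-\sigma_2=B-2$. Then
\[
|\Gamma(1-s+\kappa)|=|\Gamma(\sigma_2+\kappa+it)|
=|\Gamma(s+\kappa)|\prod_{j=0}^{B-3}|\sigma_2+\kappa+j+it|^{-1}.
\]
Since $\sigma_2+\kappa=\frac{B+3}2+\frac\tau\delta$, each of the numbers
$|\sigma_2+\kappa+j+it|$ is at least $\max\{|s|,\tau/\delta\}$, and hence at least
$(|s|+\tau)/(1+\delta)$. By \eqref{eq:FE2} and Lemma \ref{lem:gamma},
\[
(2\pi)^{-\sigma_2}|\Gamma(1-s+\kappa)L(1-s,h)|
\le C_0^\tau\bigl((1+\delta)\sqrt N\bigr)^{B-2}
(2\pi)^{-\sigma_1}|\Gamma(s+\kappa)L(s,h^*)| .
\]
As $V$ is even, Lemma \ref{lem:mellin} gives
\begin{equation}\label{eq:MM}
M_{B-1}(h)\le C_0^{2\tau}\bigl((1+\delta)^2N\bigr)^{B-2}M_1(h^*).
\end{equation}

Let $J(h)$ be the part of the integral $M_1(h)$ taken over $\Delta$. On $\Delta$ we
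have $|z|^{-2}\le\varrho^{2(B-2)}|z|^{-2(B-1)}$. Moreover,
$\varrho^2(1+\delta)^2N=(1-4\delta)(1+\delta)^2\le e^{-2\delta}$. Hence
\eqref{eq:MM} implies
\[
J(h)\le\varrho^{2(B-2)}M_{B-1}(h)\le\eta\,M_1(h^*).
\]
Outside $\Delta$ we have $\vartheta(\varrho y/|z|)\le\vartheta(y)$. For any
$z\in\BH$,
\[
\sum_{j\in\BZ,\ |z+j|>\varrho}|z+j|^{-2}\le2\varrho^{-2}+2\zeta(2)\le3\varrho^{-2},
\]
because $\varrho\le1/2$. The periodicity of $\Theta_{h^*}$ and \eqref{eq:norm} now
give $M_1(h^*)\le J(h^*)+3\varrho^{-2}\|h^*\|^2$. Therefore
\[
J(h)\le\eta J(h^*)+3\eta\varrho^{-2}\|h^*\|^2 .
\]
Add to this the inequality with $h$ and $h^*$ interchanged. All terms are finite
and $\eta\le1/2$, so
\[
J(h)+J(h^*)\le6\eta\varrho^{-2}\bigl(\|h\|^2+\|h^*\|^2\bigr).
\]
On $\Delta$ we have
$\vartheta(y)\le\varrho^2|z|^{-2}\vartheta(\varrho y/|z|)$, and the proposition
follows.
\end{proof}

\section{Fourier Series with Sparse Spectrum}\label{sec-FS}

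\subsection{An inequality of Ingham type}\label{ssec-Ing}

Call a set of real numbers \emph{$H$-separated} if any two of its elements differ
by at least $H$. We recall a theorem of Montgomery and Vaughan (\cite{MV74}), which
sharpens an inequality of Ingham (\cite{I36}). If $\Lambda$ is finite and
$H$-separated, and $I$ is an interval, then
\begin{equation}\label{eq:MV}
\int_I\Bigl|\sum_{\lambda\in\Lambda}c_\lambda e(\lambda x)\Bigr|^2\ud x
\ge\Bigl(|I|-\frac1H\Bigr)\sum_{\lambda\in\Lambda}|c_\lambda|^2 .
\end{equation}
By the work of Beurling and Kahane (see \cite{K62}), a lower bound of this shape
persists for separated sets whose upper uniform density is less than $|I|$. We need
the constant explicitly. The proof below uses the classical device of splitting the
set into well separated subsets and multiplying the biorthogonal functions.

\begin{lem}\label{lem:ingham}
Let $H$ and $m$ be positive integers and $0<\delta\le1$. Let $\Lambda$ be a set of
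positive integers with at most $m$ elements among any $H$ consecutive integers, and
let $2\xi\ge(1+2\delta)m/H$. Then, for every absolutely summable sequence
$(c_\lambda)_{\lambda\in\Lambda}$,
\[
\sum_{\lambda\in\Lambda}|c_\lambda|^2\le K^2\int_{-\xi}^{\xi}
\Bigl|\sum_{\lambda\in\Lambda}c_\lambda e(\lambda x)\Bigr|^2\ud x,
\qquad K=3\Bigl(\frac{8H}\delta\Bigr)^{3m+2}.
\]
\end{lem}

\begin{proof}
List $\Lambda$ in increasing order and sort its elements by their index modulo $m$.
This writes $\Lambda$ as a union of $H$-separated sets $\Lambda_1,\dots,\Lambda_m$.
Fix $\lambda\in\Lambda$. For each $j$, the set
\[
\Lambda_j'=\{\lambda\}\cup\{\lambda'\in\Lambda_j:|\lambda'-\lambda|\ge H\}
\]
is $H$-separated. Let $I$ be the interval of length $(1+\delta)/H$ centred at $0$.
By \eqref{eq:MV}, on the span of the functions $e(\lambda'x)$,
$\lambda'\in\Lambda_j'$, in $L^2(I)$, the coefficient of $e(\lambda x)$ is a linear
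functional of norm at most $(H/\delta)^{1/2}$. Hence there is $\psi_j\in L^2(I)$, of
norm at most $(H/\delta)^{1/2}$, such that
\[
G_j(v)=\int_I\psi_j(x)e(vx)\ud x
\]
equals $1$ at $\lambda$ and vanishes on the rest of $\Lambda_j'$. The function
$G_j$ is entire of exponential type at most $\pi(1+\delta)/H$. By the
Cauchy--Schwarz inequality, $|G_j|\le(2/\delta)^{1/2}$ on $\BR$.

Put $\theta=\delta/(4H)$ and
\[
G_\lambda(v)=\prod_{j=1}^mG_j(v)\cdot
\prod_{\substack{\lambda'\in\Lambda\\0<|\lambda'-\lambda|<H}}
\frac{v-\lambda'}{\lambda-\lambda'}\cdot
\left(\frac{\sin\pi\theta(v-\lambda)}{\pi\theta(v-\lambda)}\right)^{2m+2}.
\]
Then $G_\lambda(\lambda)=1$, and $G_\lambda$ vanishes on the rest of $\Lambda$.
Since $(2m+2)\theta\le\delta m/H$, its exponential type is at most
$\pi(1+2\delta)m/H\le2\pi\xi$. The middle product has at most $2m$ factors, each of
absolute value at most $1+|v-\lambda|$. For real $u$ we have
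\[
\left|\frac{\sin\pi\theta u}{\pi\theta u}\right|\le\frac2{1+\pi\theta|u|}
\le\frac{8H}\delta\cdot\frac1{1+|u|}.
\]
It follows that
\begin{equation}\label{eq:G}
|G_\lambda(v)|\le\frac K3\,(1+|v-\lambda|)^{-2}\qquad(v\in\BR).
\end{equation}

By the Paley--Wiener theorem, $G_\lambda(v)=\int_{-\xi}^\xi\psi(x)e(vx)\ud x$ for
some $\psi\in L^2(-\xi,\xi)$. Let $F$ be the restriction of
$\sum_{\lambda'}c_{\lambda'}e(\lambda'x)$ to $[-\xi,\xi]$, extended by zero, and put
$\widehat F(v)=\int F(x)e(-vx)\ud x$. Then
\[
c_\lambda=\int_{-\xi}^\xi F(x)\psi(x)\ud x=\int_\BR\widehat F(v)G_\lambda(v)\ud v.
\]
By \eqref{eq:G} and the Cauchy--Schwarz inequality,
\[
|c_\lambda|^2\le\frac{2K^2}9\int_\BR|\widehat F(v)|^2(1+|v-\lambda|)^{-2}\ud v .
\]
Since $\sum_{\lambda\in\BZ}(1+|v-\lambda|)^{-2}\le2\zeta(2)<4$, the lemma follows
by summing over $\lambda$ and applying Plancherel's theorem.
\end{proof}

\subsection{The sieved spectrum}\label{ssec-SS}

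From now on we assume that
\begin{equation}\label{eq:delta}
\frac1{10\sqrt N}\le\delta\le\frac1{20},
\end{equation}
and we put
\begin{equation}\label{eq:P}
P=e^{(\frac12+5\delta)\sqrt N},\qquad H=\lceil P^2/\delta\rceil,\qquad
\xi=\frac{1-3\delta}{\sqrt N}.
\end{equation}
For $X\ge H$, let $\Lambda(P,X)$ be the set of integers $n>X$ which either have no
prime factor $p\le P$ or are $P$-powers.

\begin{prp}\label{prp:sparse}
There is a number $K\ge1$, depending only on $N$ and $\delta$, with
$\log K\ll P^2/\delta$ for an effective absolute implied constant, such that
\[
\sum_n|c_n|^2\le K^2\int_{-\xi}^\xi\Bigl|\sum_nc_ne(nx)\Bigr|^2\ud x
\]
for every $X\geq H$ and every absolutely summable sequence $(c_n)$ supported on
$\Lambda(P,X)$.
\end{prp}

\begin{proof}
Consider $H$ consecutive integers. By the large sieve
(\cite[Theorem 7.14]{IK04}), the number of those with no prime factor $p\le P$ is
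at most
\[
(H+P^2)\Bigl(\sum_{\substack{d\le P\\ d\text{ squarefree}}}
\frac1{\varphi(d)}\Bigr)^{-1}\le\frac{H+P^2}{\log P},
\]
where $\varphi$ is Euler's function. Two distinct powers of one prime that both
exceed $X$ differ by more than $H$. So the $P$-powers contribute at most
$P\le P^2/\log P$ further elements of $\Lambda(P,X)$. As $P^2\le\delta H$, we may
take $m=\lfloor(1+2\delta)H/\log P\rfloor$ in Lemma \ref{lem:ingham}. For
$\delta\le1/20$ we have $(1+2\delta)^2\le(1-3\delta)(1+10\delta)$, and therefore
\[
\frac{(1+2\delta)m}H\le\frac{2(1+2\delta)^2}{(1+10\delta)\sqrt N}\le2\xi .
\]
Thus the lemma applies. By \eqref{eq:delta}, $\delta^{-1}\le20\log P$. Hence
$\log(8H/\delta)\ll\log P$, and $\log K\ll m\log P\ll H\ll P^2/\delta$.
\end{proof}

\section{Effective Reconstruction}\label{sec-ER}

\subsection{Choice of parameters}\label{ssec-CP}

Let $A\ge0$, and keep \eqref{eq:delta} and \eqref{eq:P}. For an absolute constant
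$c_0$, put
\begin{equation}\label{eq:BX}
B=\left\lceil c_0\Bigl(\frac{P^2}{\delta^2}+\frac\tau\delta+A\Bigr)\right\rceil,
\qquad y_0=\sqrt{\frac\delta N},\qquad X=\frac{6B}{y_0}.
\end{equation}
Let $K$ be as in Proposition \ref{prp:sparse} and $\eta$ as in \eqref{eq:eta}.
Since $\log K\ll P^2/\delta$, we can fix $c_0$, effectively, so that
\begin{equation}\label{eq:cond}
B\ge\max\{6\tau+1,\ \tau/\delta,\ 4A+8,\ H\},\qquad
48K^2\eta\le1,\qquad1280K^2\le2^{B/2}.
\end{equation}
Then $X\ge H$, and the number $\alpha$ of \eqref{eq:kappa} satisfies
$\alpha\le6B=Xy_0$. Also
\[
\xi^2+y_0^2=\frac{1-5\delta+9\delta^2}N\le\varrho^2,
\]
so the rectangle
\[
\mathcal R=\{z:|x|\le\xi,\ 0<y\le y_0\}
\]
is contained in $\Delta$. Its width $2\xi$ is at most $1$.

\begin{thm}[Reconstruction]\label{thm:linear}
Let $(h,h^*)\in\CW(\gamma,\omega)$. Suppose that, for every $P$-power $u$ and every
$v>1$ with $(u,v)=1$,
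\begin{equation}\label{eq:hyp}
|h_{uv}|\le u^A|h_v|+v^A|h_u|,\qquad|h^*_{uv}|\le u^A|h^*_v|+v^A|h^*_u| .
\end{equation}
Then, with $B$ and $X$ as in \eqref{eq:BX}, we have for all $n\ge1$
\[
\max\{|h_n|,|h_n^*|\}\le n^B\max_{m\le X}\max\{|h_m|,|h^*_m|\}.
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:linear}}\label{ssec-PT}

We use the notation of Section \ref{ssec-TM}, with $E$ fixed and large enough for
the pair $(h,h^*)$, and with $0<\beta\le y_0/2$. Write
\[
h=h^{\mathrm{in}}+h^{\mathrm{sp}}+h^{\mathrm{co}},
\]
where the three terms are the restrictions of $h$ to the initial segment $n\le X$,
to the sparse set $\Lambda(P,X)$, and to the remaining integers. They are
orthogonal for the norm \eqref{eq:norm}. We bound the last two in turn.

\begin{lem}\label{lem:co}
We have $\|h^{\mathrm{co}}\|^2\le64\cdot2^{-B/2}\|h\|^2$.
\end{lem}

\begin{proof}
Every $n$ in the support of $h^{\mathrm{co}}$ can be written as $uv$ with $u$ a
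$P$-power, $v>1$ and $(u,v)=1$. By \eqref{eq:hyp},
\[
|h^{\mathrm{co}}_n|\le2\sum_{d\mid n,\ d\ge2}d^A|h_{n/d}|.
\]
By \eqref{eq:wu}, the sequence $n\mapsto h_{n/d}$, supported on the multiples of
$d$, has norm at most $d^{-B/2}\|h\|$. Since $B\ge4A+8$, the triangle inequality
gives
\[
\|h^{\mathrm{co}}\|\le2\|h\|\sum_{d\ge2}d^{-B/4}\le8\cdot2^{-B/4}\|h\|.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:sp}
We have
\[
\|h^{\mathrm{sp}}\|^2\le4K^2\left(\int_\Delta|\Theta_h|^2y^\alpha\vartheta(y)\ud\mu
+\|h^{\mathrm{in}}\|^2+\|h^{\mathrm{co}}\|^2\right).
\]
\end{lem}

\begin{proof}
Let $n>X$, so that $ny_0\ge\alpha$. Since $\vartheta(y)=1$ for $y\ge y_0/2$,
\begin{align*}
\int_{y_0}^\infty e^{-4\pi ny}y^{\alpha-2}\vartheta(y)\ud y
&=2^{\alpha-1}\int_{y_0/2}^\infty e^{-8\pi ny}y^{\alpha-2}\ud y\\
&\le2^{\alpha-1}e^{-2\pi ny_0}\int_{y_0/2}^\infty
e^{-4\pi ny}y^{\alpha-2}\vartheta(y)\ud y .
\end{align*}
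The factor in front of the last integral is at most $1/2$. Hence at least half of
the integral in \eqref{eq:w} comes from $0<y\le y_0$.

For fixed $y>0$, apply Proposition \ref{prp:sparse} to
$c_n=h_n^{\mathrm{sp}}n^\kappa e^{-2\pi ny}$. Multiply the result by
$y^{\alpha-2}\vartheta(y)$ and integrate over $0<y\le y_0$. This gives
\[
\frac12\|h^{\mathrm{sp}}\|^2\le K^2\int_{\mathcal R}
|\Theta_{h^{\mathrm{sp}}}|^2y^\alpha\vartheta(y)\ud\mu .
\]
Now use
$|\Theta_{h^{\mathrm{sp}}}|^2\le2|\Theta_h|^2+2|\Theta_{h^{\mathrm{in}}+h^{\mathrm{co}}}|^2$.
For the first term we enlarge $\mathcal R$ to $\Delta$. For the second we enlarge
it to a vertical strip of width $1$ and apply \eqref{eq:norm}.
\end{proof}

Both lemmas hold equally for $h^*$. Put $S=\|h\|^2+\|h^*\|^2$, and define
$S^{\mathrm{in}}$, $S^{\mathrm{sp}}$ and $S^{\mathrm{co}}$ in the same way. By
Lemma \ref{lem:sp} and Proposition \ref{prp:mass},
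\[
S^{\mathrm{sp}}\le24K^2\eta S+4K^2(S^{\mathrm{in}}+S^{\mathrm{co}}).
\]
Together with Lemma \ref{lem:co} and \eqref{eq:cond}, this gives
\[
S\le5K^2S^{\mathrm{in}}+\bigl(24K^2\eta+320K^22^{-B/2}\bigr)S
\le5K^2S^{\mathrm{in}}+\frac34S .
\]
Since $S$ is finite, we conclude that $S\le20K^2S^{\mathrm{in}}$.

The constant $20K^2$ does not depend on $\beta$. Letting $\beta$ decrease to $0$,
we obtain by monotone convergence
\[
\sum_{n\ge1}\frac{|h_n|^2+|h_n^*|^2}{n^B}
\le20K^2\sum_{m\le X}\frac{|h_m|^2+|h_m^*|^2}{m^B}.
\]
Let $D=\max_{m\le X}\max\{|h_m|,|h_m^*|\}$. The right side is at most
$80K^2D^2\le2^{B/2}D^2$. Hence $|h_n|$ and $|h_n^*|$ are at most
$2^{B/4}n^{B/2}D$, which is at most $n^BD$ for $n\ge2$. The case $n=1$ is trivial.
This completes the proof of Theorem \ref{thm:linear}.\qed

\section{Applications to Euler Products}\label{sec-App}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:stable}}\label{ssec-PM}

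For $\delta=1/(10\sqrt N)$, the parameters \eqref{eq:P} and \eqref{eq:BX} satisfy
\[
P=e^{(\sqrt N+1)/2},\qquad B\ll N\bigl(e^{\sqrt N}+\tau+A\bigr),\qquad
X\ll N^{3/4}B .
\]
For $\delta=1/20$ they satisfy
\[
P=e^{3\sqrt N/4},\qquad B\ll e^{3\sqrt N/2}+\tau+A,\qquad X\ll\sqrt N\,B .
\]
Theorem \ref{thm:linear} remains true when $X$ is increased. It therefore holds
with \eqref{eq:PX} and with \eqref{eq:PX2}, for a suitable effective constant $c$.

Put $h=a-a'$ and $h^*=b-b'$. If $u$ is a $P$-power and $(u,v)=1$, then
\[
h_{uv}=a_uh_v+h_ua'_v ,
\]
and there is a similar identity for $h^*$. Under the hypotheses of Theorem
\ref{thm:main} we have $h_u=0$ and $|a_u|\le u^A$. Under those of Theorem
\ref{thm:stable} we have $|a_u|\le u^A$ and $|a_v'|\le v^A$. In both cases
\eqref{eq:hyp} holds, and Theorem \ref{thm:linear} gives the assertion.\qed

\medskip
Applied to a single solution, Theorem \ref{thm:linear} also bounds the dimension of
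the space of solutions with prescribed Euler factors, and their growth.

\begin{cor}\label{cor:dim}
Let $P$ and $X$ be as in \eqref{eq:PX} or \eqref{eq:PX2}. For each $P$-power $u$,
fix complex numbers $a_u$ and $b_u$ of absolute value at most $u^A$. Consider the
pairs $(h,h^*)\in\CW(\gamma,\omega)$ such that $h_{uv}=a_uh_v$ and
$h^*_{uv}=b_uh^*_v$ whenever $u$ is a $P$-power and $(u,v)=1$. They form a space of
dimension at most $2X$, and each of them satisfies $h_n,h_n^*=O(n^B)$ with $B$ as in
\eqref{eq:BX}.
\end{cor}

\begin{proof}
Such a pair satisfies \eqref{eq:hyp}. By Theorem \ref{thm:linear} it is $O(n^B)$,
and it vanishes if its coefficients up to $X$ vanish.
\end{proof}

\subsection{The twistless converse problem}\label{ssec-TC}

Here the level is a positive integer, and we may assume that it is at least $4$,
since the smaller levels are covered by Hecke's theorem. No hypothesis is made on
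the rate of growth of the members of $\CE(N,k)$.

\begin{cor}\label{cor:E}
Let $N\ge4$ and $f\in\CE(N,k)$.
\begin{enumerate}
\item Put $A=\max_{p\le P}\log(1+|f_p|)/\log p$, with $P$ as in \eqref{eq:PX}. If
$f'\in\CE(N,k)$ has $\epsilon_{f'}=\epsilon_f$, and $f'_p=f_p$ for all primes
$p\le cN^{7/4}(e^{\sqrt N}+k+A)$, then $f'=f$.
\item Let $g$ be a cuspidal newform of weight $k$ on $\Gamma_0(N)$ with root number
$\epsilon_f$ and normalized Hecke eigenvalues $g_n$. If $f_p=g_p$ for all primes
$p\le cN^{7/4}(e^{\sqrt N}+k+1)$, then $f_n=g_n$ for all $n$. In particular,
Conjecture \ref{cnj} holds for $f$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\gamma(s)=(\sqrt N/2\pi)^s\Gamma(s+\frac{k-1}2)$, for which $q=N$ and
$\tau=(k+1)/2\le k$. Since $1/\gamma$ is entire of finite order, we have
$(f,f)\in\CW(\gamma,\epsilon_f)$. The Euler factor of $L_f$ at $p$ is determined by
$f_p$. The recursion $f_{p^{j+1}}=f_pf_{p^j}-\chi_0(p)f_{p^{j-1}}$ gives
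$|f_{p^j}|\le(1+|f_p|)^j$, so that $|f_u|\le u^A$ for all $P$-powers $u$. As
$X\ge P$, Part (1) follows from Theorem \ref{thm:main}. For Part (2), Deligne's
bound gives $|g_n|\le n$, and we apply Theorem \ref{thm:main} with $a=b=g$,
$a'=b'=f$ and $A=1$.
\end{proof}

\subsection{The Selberg class}\label{ssec-SC}

A function $F(s)=\sum_na_F(n)n^{-s}$ of degree two in the Selberg class
(\cite{S92}) has multiplicative coefficients $a_F(n)\ll_\epsilon n^\epsilon$. For
some $m\geq0$ the function $(s-1)^mF(s)$ is entire of finite order, and
\eqref{eq:FE} holds with $h=a_F$ and $h^*=\ovl{a_F}$ for a gamma factor of degree
two. By a theorem of M.~R.~Murty and V.~K.~Murty (\cite{MM94}), strengthened by
K.~Soundararajan (\cite{So04}), $F$ is determined by all but finitely many of its
Euler factors. In degree two, an explicit finite number of coefficients suffices.

\begin{cor}\label{cor:S}
Let $F$ and $G$ be functions of degree two in the Selberg class with the same
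functional equation and the same principal part at $s=1$. Let $N$ and $\tau$ be as
in \eqref{eq:inv}, and choose $A\geq0$ with $|a_F(n)|,|a_G(n)|\le n^A$ for all $n$.
If $a_F(n)=a_G(n)$ for all prime powers
\[
n\le c\,N^{7/4}\bigl(e^{\sqrt N}+\tau+A\bigr),
\]
then $F=G$.
\end{cor}

\begin{proof}
The difference $F-G$ is entire of finite order, so the pair
$(a_F-a_G,\ovl{a_F}-\ovl{a_G})$ belongs to $\CW(\gamma,\omega)$. By
multiplicativity it vanishes for all $n\le X$. Theorem \ref{thm:stable} shows that
it vanishes identically.
\end{proof}

\end{document}
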